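\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}_n}
\def\pen{\mathrm{pen}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}

\title{An elementary proof of the oracle inequality\\ for the stationary density of a Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lacour's oracle inequality for the penalized projection estimator of the
stationary density of a geometrically ergodic Markov chain. The proof relies on no outside theorem.
It uses no splitting, coupling or chaining, and a tangent line inequality for the square root takes
the place of Talagrand's inequality. The result is slightly stronger than the original: the bias has
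constant one, the density need only be square integrable, and the models may have dimension up to
the sample size. The bounds for the joint density and the transition density follow.
\end{abstract}

\section{Introduction}

Penalized projection estimators of a density were analysed for independent data by Birg\'e and
Massart \cite{BM} and by Barron, Birg\'e and Massart \cite{BBM}. For Markov chains, Cl\'emen\c{c}on
\cite{Cl} obtained adaptive wavelet estimators with a logarithmic loss. Lacour \cite{La} removed the
loss by proving an oracle inequality for a penalty proportional to the dimension. Her proof splits
the chain to create an atom and cuts the path into excursions. It then combines exponential moments
of return times, a maximal inequality, Bernstein's inequality and chaining. An erratum \cite{Er}
appeared later. We have not been able to consult its text, and we use no lemma from either paper.

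The shortest earlier route that we know goes through absolute regularity. A geometrically ergodic
chain is geometrically $\beta$-mixing, by a theorem of Nummelin and Tuominen \cite{NT}; see also
\cite{GLR}. One can then follow Comte and Merlev\`ede \cite{CM}, who cut the sample into blocks and
apply Berbee's coupling \cite{Be}, Viennet's covariance inequality \cite{Vi} and Talagrand's
inequality \cite{Ta}. Lerasle \cite{Le} refines this method. He allows unbounded densities and obtains,
in probability and over models of large enough dimension, a leading constant tending to one. Asin and
Johannes \cite{AJ} use coupling and Talagrand's inequality for a related selection rule.

Our aim is to prove Lacour's theorem from first principles. We keep the blocks of the second route
and dispense with the four results on which it rests. The estimation error in a model is a Euclidean
norm, and its tail can be read from the inequality
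\begin{equation}\label{tangent}
\psi(x+y)\le \psi(x)+\Big\langle \frac{x}{\psi(x)},y\Big\rangle+\frac{|y|^2}{2a},
\qquad\text{where }\ \psi(x)=\sqrt{a^2+|x|^2},\quad a>0.
\end{equation}
When a centered random vector $y$ is added, its total variance enters only as a drift, and the main
fluctuation is in a single direction. So it is enough that the variance in one direction be smaller
than the total variance by some power of the dimension, and the crudest covariance bounds give this.
The mixing rate itself comes from one recursion on the entrance time in a large set.

Several of these ideas have a history. Comparing separated blocks with independent ones in total
variation goes back to Volkonskii and Rozanov \cite{VR}; see also Yu \cite{Yu}, and \cite{MMKP} for
vector-valued sums. Induction on a smooth function of the norm is the method of Pinelis \cite{Pi}.
Inequality \eqref{tangent} is close to the pathwise bounds by which Rakhlin and Sridharan \cite{RS}
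reduce a norm to a scalar martingale. The statements of our two lemmas are not new:
Lemma~\ref{mix} is the result of \cite{NT}, and Lemma~\ref{vec} is a weak form of Talagrand's
inequality, of which Janz \cite{Ja} has sharp Hilbert space relatives. What we contribute is their
short proofs, and the resulting complete proof of the oracle inequality.

Section 2 lists the assumptions. The results are stated in Section 3 for the stationary density and
in Section 4 for the transition density. Section 5 contains the proofs; that of the main theorem is
complete at the end of Section 5.3.

\section{The framework}

\subsection{Assumptions on the Markov chain}

Let $(X_i)_{i\ge0}$ be a Markov chain on $\R^p$ with kernel $P$ and invariant probability $\mu$. The
setting of \cite{La} is $p=1$; the case $p=2$ will serve in Section 4. We write $\|\cdot\|$ and
$\|\cdot\|_\infty$ for the norms of $L^2([0,1]^p)$ and $L^\infty([0,1]^p)$, and extend functions by
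zero outside the cube. The Euclidean norm is $|\cdot|$. For $k\ge0$ put
$$\delta_k(x)=\sup_A|P^k(x,A)-\mu(A)|,\qquad \beta_k=\int\delta_k\,d\mu,\qquad
\kappa=\sum_{k\ge0}\beta_k .$$
The supremum is over Borel sets. It can be restricted to a countable algebra, so $\delta_k$ is
measurable. It is nonincreasing in $k$ because $\mu P=\mu$. We assume the following.
\begin{enumerate}
\item[H1.] $X_0$ has law $\mu$, and $\mu$ has a Lebesgue density.
\item[H2.] There are $\rho\in(0,1)$ and a finite function $V$ such that $\delta_k(x)\le V(x)\rho^k$ for
all $x$ and all $k\ge1$.
\item[H3.] The restriction $f$ of the density of $\mu$ to $[0,1]^p$ is square integrable.
\end{enumerate}
These follow from Assumptions A1--A5 of \cite{La}, which also require a minorization condition and a
bounded $f$. No integrability of $V$ is assumed. Lemma~\ref{mix} will show that $\beta_k$ nevertheless
decreases geometrically, so that $\kappa<\infty$.

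\subsection{Assumptions on the models}

The models $(S_m)_{m\in\M}$ are distinct linear subspaces of $L^2([0,1]^p)$ with these properties.
\begin{enumerate}
\item[M1.] The dimension $D_m$ of $S_m$ satisfies $1\le D_m\le n$.
\item[M2.] There is a constant $r_0$, independent of $m$ and $n$, such that
$\|t\|_\infty\le r_0\sqrt{D_m}\,\|t\|$ for $t\in S_m$.
\item[M3.] If $D_m\le D_{m'}$, then $S_m\subset S_{m'}$.
\end{enumerate}
These are the assumptions of \cite{La}, except that $D_m\le\sqrt n$ is required there. Dyadic
histograms and piecewise polynomials, trigonometric polynomials and wavelets are the usual examples.

\section{Estimation of the stationary density}

\subsection{Deviations of the projection estimator}

From the observations $X_1,\dots,X_n$ we form the contrast
$$\gamma_n(t)=\|t\|^2-\frac2n\sum_{i=1}^nt(X_i).$$
If $\varphi_1,\dots,\varphi_{D_m}$ is an orthonormal basis of $S_m$, the minimizer of $\gamma_n$ over
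$S_m$ is
$$\hat f_m=\sum_{j=1}^{D_m}\Big(\frac1n\sum_{i=1}^n\varphi_j(X_i)\Big)\varphi_j .$$
Let $f_m$ be the orthogonal projection of $f$ on $S_m$. The bias is $d(f,S_m)=\|f-f_m\|$, and the
stochastic error is $\eps_m=\|\hat f_m-f_m\|$. All that we need about the chain is the following tail
bound.

\begin{prop}\label{tail}
Assume H1--H3, M1 and M2, and let $s_0=12r_0\sqrt\kappa$. There is a constant $C$, depending only on
the chain and on $r_0$, such that for all $n\ge1$, $m\in\M$ and $s\ge s_0$,
$$\P\Big(\eps_m>s\sqrt{D_m/n}\Big)\le C\exp\big(-sD_m^{1/8}/6\big)+Cn^{-3}.$$
\end{prop}

\subsection{Adaptive estimation}

The estimator of \cite{La} is $\tilde f=\hat f_{\hat m}$, where
$$\hat m\in\mathop{\mathrm{argmin}}_{m\in\M}\big\{\gamma_n(\hat f_m)+\pen(m)\big\},\qquad
\pen(m)=K\frac{D_m}{n}.$$

\begin{thm}\label{main}
Assume H1--H3 and M1--M3, and let $K\ge K_0=576\,r_0^2\kappa$. Then, for all $n\ge1$,
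$$\E\|\tilde f-f\|^2\le\min_{m\in\M}\big\{d^2(f,S_m)+3\,\pen(m)\big\}+\frac{C_1}{n},$$
where $C_1$ depends only on the chain and on $r_0$.
\end{thm}

This implies the main theorem of \cite[Section 3.2]{La}, whose bound is
$3\inf_m\{d^2(f,S_m)+\pen(m)\}+C_1/n$. As in that paper, $K_0$ depends on the chain. We have not tried
to make the numerical factor small.

\begin{rem}\label{rate}
Suppose that $d(f,S_m)=O(D_m^{-\alpha})$, which for the usual models expresses Besov regularity
$B^\alpha_{2,\infty}$ \cite[Lemma 12]{BBM}. If the collection contains a dimension of order
$n^{1/(2\alpha+1)}$, the risk is $O(n^{-2\alpha/(2\alpha+1)})$. Assumption M1 allows this for every
$\alpha>0$.
\end{rem}

\section{Estimation of the transition density}

In this section $p=1$ and $P$ has a density $\pi$. We denote by $g$ the density of $(X_0,X_1)$
restricted to $[0,1]^2$, so that $g(x,y)=f(x)\pi(x,y)$ on that square.

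\subsection{Estimation of the joint density $g$}

Let $S_m^{(2)}=S_m\otimes S_m$. Define $\tilde g$ in the same way as $\tilde f$, from the $n-1$ pairs
$(X_i,X_{i+1})$, the models $S_m^{(2)}$ and the penalty $\pen^{(2)}(m)=K^{(2)}D_m^2/n$.

\begin{thm}\label{joint}
Assume H1, H2, M2, M3, $g\in L^2([0,1]^2)$ and $1\le D_m^2\le n-1$ for all $m$. If
$K^{(2)}\ge4r_0^2K_0$, then
$$\E\|\tilde g-g\|^2\le\min_{m\in\M}\big\{d^2(g,S_m^{(2)})+3\,\pen^{(2)}(m)\big\}+\frac{C_2}{n},$$
where $C_2$ depends only on the chain and on $r_0$.
\end{thm}

This contains the theorem of \cite[Section 4.1]{La}, where $\pi$ is bounded and $D_m^2\le\sqrt n$.

\subsection{Estimation of $\pi$}

Let $a_n\to\infty$ with $a_n\le\sqrt n$. The quotient estimator is
$\tilde\pi(x,y)=\tilde g(x,y)/\tilde f(x)$ when this ratio is defined and is at most $a_n$ in absolute
value. Otherwise $\tilde\pi(x,y)=0$.

\begin{thm}\label{quot}
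Assume H1--H3, $\pi\le M$ on $[0,1]^2$ and $f\ge\chi>0$ on $[0,1]$. Assume that the models used for
$\tilde f$ satisfy M1--M3, $\max_mD_m=o(\sqrt n)$ and $\max_m\|f-f_m\|_\infty\to0$. Then, for $n$ large
enough,
$$\E\|\tilde\pi-\pi\|^2\le\frac8{\chi^2}\Big(\E\|\tilde g-g\|^2+M^2\,\E\|\tilde f-f\|^2\Big)+O(n^{-2}).$$
\end{thm}

\begin{rem}
The conditions on the models hold in the setting of \cite[Section 4.2]{La}. There the models come from
one nested sequence whose successive dimensions have bounded ratio, $d(f,S_m)=O(D_m^{-\alpha})$ with
$\alpha>1/2$, and $\ln n\le D_m\le n^{1/4}$. Write $f-f_m$ as a telescoping series along models of
geometrically growing dimension and apply M2 to each term. This gives
$\|f-f_m\|_\infty=O(D_m^{1/2-\alpha})$. Theorem~\ref{quot} also permits
$\ln n\le D_m\le\sqrt n/\ln n$, a range which contains the dimension of Remark~\ref{rate} for every
$\alpha>1/2$. Rates for $\tilde\pi$ then follow from Theorems~\ref{main} and \ref{joint}.
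\end{rem}

\section{Proofs}

\subsection{The mixing rate}

\begin{lem}\label{mix}
Under H1 and H2 there is an integer $\ell\ge1$ such that $\beta_{k\ell}\le2^{1-k}$ for all $k\ge0$.
Since $(\beta_k)$ is nonincreasing, it therefore tends to zero geometrically.
\end{lem}

\begin{proof}
By H2, we can fix $R\ge1$ so large that $G=\{x:\delta_k(x)\le R\rho^k\text{ for all }k\ge1\}$ has
$\mu(G)\ge3/4$. Choose $\ell$ with $R\rho^\ell\le1/10$, so that $\delta_{j\ell}\le10^{-j}$ on $G$ for
$j\ge1$. Let $T=\inf\{j\ge0:X_{j\ell}\in G\}$ and $u_k=\P(T\ge k)$. For a Borel set $A$, put
$h=\1_A-\mu(A)$. The Markov property on each event $\{T=j\}$, $j<k$, gives
\begin{equation}\label{entr}
\Big|\E_x\,h(X_{k\ell})-\E_x\big[h(X_{k\ell})\1_{T\ge k}\big]\Big|\le\sum_{j<k}10^{j-k}\,\P_x(T=j).
\end{equation}
Take $A=G^c$ and integrate against $\mu$. The first expectation becomes $0$ and the second becomes
$u_{k+1}-\mu(G^c)u_k$. Hence
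$$u_{k+1}\le\tfrac14u_k+\sum_{j<k}10^{j-k}u_j .$$
As $\sum_{i\ge1}5^{-i}=1/4$, induction gives $u_k\le2^{-k}$. Now take the supremum over $A$ in
\eqref{entr} before integrating. This gives
$\beta_{k\ell}\le u_k+\sum_{j<k}10^{j-k}u_j\le2^{1-k}$.
\end{proof}

\subsection{Proof of Proposition \ref{tail}}

Write $D=D_m$, $L=r_0\sqrt D$ and $\Phi=(\varphi_1,\dots,\varphi_D)$. Applying M2 to the functions
$\langle u,\Phi\rangle$, $|u|=1$, shows that $|\Phi|\le L$ outside a null set, on which we may put
$\Phi=0$. With $Y_i=\Phi(X_i)-\E\Phi(X_0)$, we have
$$n\eps_m=|Y_1+\dots+Y_n|,\qquad |Y_i|\le2L.$$

\emph{First step: variances.} If $|h|\le L^2$, the definition of $\beta_k$ gives
$$\Big|\E h(X_0,X_k)-\iint h\,d\mu\,d\mu\Big|\le2L^2\beta_k.$$
The choice $h(x,y)=\langle\Phi(x),\Phi(y)\rangle$ yields $|\E\langle Y_0,Y_k\rangle|\le2L^2\beta_k$.
Next let $t=\langle u,\Phi\rangle$ with $|u|\le1$. The covariance of $t(X_0)$ and $t(X_k)$ is at most
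$2L^2\beta_k$ in absolute value, by the choice $h(x,y)=t(x)t(y)$. By the Cauchy--Schwarz inequality it
is also at most $\int t^2f\le L\|f\|$. So it is at most the geometric mean
$(2\|f\|\beta_k)^{1/2}L^{3/2}$ of these bounds. Expanding the squares, we get for any interval $I$ of
indices
\begin{equation}\label{var}
\E\Big|\sum_{i\in I}Y_i\Big|^2\le4\kappa L^2\,\#I,\qquad
\sup_{|u|\le1}\E\Big\langle u,\sum_{i\in I}Y_i\Big\rangle^2\le cD^{3/4}\,\#I .
\end{equation}
Here $c=2r_0^{3/2}\sum_{k\ge0}(2\|f\|\beta_k)^{1/2}$, which is finite by Lemma~\ref{mix}.

\medskip
\emph{Second step: blocks.} Cut $\{1,\dots,n\}$ into consecutive intervals $I_1,I_2,\dots$ of length
$q=\lceil n^{1/4}\rceil$, the last one possibly shorter. Let $B_j=\sum_{i\in I_j}Y_i$. Given the chain
up to time $i=\max I_j$, the law of $B_{j+2}$ is the image of $P^{q+1}(X_i,\cdot)$ under a fixed Markov
kernel. The same kernel sends $\mu$ to the unconditional law of $B_{j+2}$. So making $B_{j+2}$
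independent of $(B_j,B_{j-2},\dots)$ changes the probability of any event by at most $\beta_q$. Repeat
this for each block. Let $W_1$ be a sum of independent copies of the odd blocks $B_1,B_3,\dots$, and
$W_2$ the same for the even blocks. Then, for $z>0$,
\begin{equation}\label{blocks}
\P(n\eps_m>z)\le\P(|W_1|>z/2)+\P(|W_2|>z/2)+n\beta_q .
\end{equation}
By Lemma~\ref{mix}, $n\beta_q=O(n^{-3})$.

\medskip
\emph{Third step: independent sums.} We use the following lemma, proved just below.

\begin{lem}\label{vec}
Let $\xi_1,\dots,\xi_N$ be independent centered random vectors in $\R^D$ such that
$$|\xi_j|\le b,\qquad\sum_j\E|\xi_j|^2\le a^2,\qquad\sum_j\sup_{|u|\le1}\E\langle u,\xi_j\rangle^2\le v.$$
If $0<b\le a$ and $0<\lambda\le1/(2b)$, then
$\E\exp\big(\lambda|\xi_1+\dots+\xi_N|\big)\le\exp(2\lambda a+2\lambda^2v)$.
\end{lem}

By \eqref{var}, for $W_1$ and $W_2$ we may take
$$b=2qL,\qquad a=2L\sqrt{\kappa n},\qquad v=cnD^{3/4},\qquad\lambda=n^{-1/2}D^{-3/8}.$$
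Indeed $b/a=q/\sqrt{\kappa n}$ and, since $D\le n$, $\lambda b\le2r_0qn^{-3/8}$. Both bounds tend to
zero, so the conditions hold for $n\ge n_0$, where $n_0$ depends only on $r_0$ and $\kappa$. Let
$z=s\sqrt{nD}$. The assumption $s\ge s_0$ means $z\ge6a$. Markov's inequality gives, for $i=1,2$,
$$\P(|W_i|>z/2)\le e^{-\lambda z/2+2\lambda a+2c}\le e^{2c}e^{-\lambda z/6}=e^{2c}e^{-sD^{1/8}/6}.$$
With \eqref{blocks}, this proves the proposition for $n\ge n_0$. For $n<n_0$ it holds as soon as
$C\ge n_0^3$. \qed

\begin{proof}[Proof of Lemma \ref{vec}]
Let $\psi(x)=\sqrt{a^2+|x|^2}$. We have $\psi(x+y)^2=\psi(x)^2+2\langle x,y\rangle+|y|^2$, and the
square root lies below its tangent at $\psi(x)^2$. Since $\psi(x)\ge a$, this gives \eqref{tangent}.
Fix $x$ and let $u=x/\psi(x)$, so that $|u|\le1$. Put
$$w=\lambda\langle u,\xi_j\rangle,\qquad w'=\lambda|\xi_j|^2/(2a).$$
Then $|w|\le1/2$ and $0\le w'\le1/4$. As $e^y\le1+y+y^2$ for $|y|\le1$, we get
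$e^{w+w'}\le1+w+2w^2+2w'$. Since $\E w=0$, \eqref{tangent} gives
$$\E e^{\lambda\psi(x+\xi_j)}\le e^{\lambda\psi(x)}
\exp\Big(2\lambda^2\sup_{|u|\le1}\E\langle u,\xi_j\rangle^2+\frac\lambda a\,\E|\xi_j|^2\Big).$$
Apply this conditionally with $x=\xi_1+\dots+\xi_{j-1}$, for $j=N,\dots,1$. The lemma follows, because
$\psi(0)=a$ and $|x|\le\psi(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\Delta=\max_m\big(4\eps_m^2-\pen(m)\big)_+$.

\medskip
\emph{First step: a deterministic bound.} We show that, for every $m\in\M$,
\begin{equation}\label{det}
\|\tilde f-f\|^2\le d^2(f,S_m)+3\,\pen(m)+\Delta/2 .
\end{equation}
If $S_m\subset S_{m'}$, then $\hat f_m$ is the projection of $\hat f_{m'}$ on $S_m$, and
$\gamma_n(\hat f_m)-\gamma_n(\hat f_{m'})=\|\hat f_{m'}-\hat f_m\|^2$. By M3 there are two cases.

If $S_{\hat m}\subset S_m$, the definition of $\hat m$ gives $\|\tilde f-\hat f_m\|^2\le\pen(m)$. Hence
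$$\|\tilde f-f\|^2=d^2(f,S_m)+\|\tilde f-f_m\|^2\le d^2(f,S_m)+2\,\pen(m)+2\eps_m^2,$$
and $2\eps_m^2\le(\pen(m)+\Delta)/2$.

If $S_m\subset S_{\hat m}$, put $\theta=\|f_{\hat m}-f_m\|$. The function $\tilde f-\hat f_m$ is the
sum of $f_{\hat m}-f_m$ and the component of $\tilde f-f_{\hat m}$ orthogonal to $S_m$. So the
definition of $\hat m$ gives
$$\pen(\hat m)-\pen(m)\le\|\tilde f-\hat f_m\|^2\le2\theta^2+2\eps_{\hat m}^2 .$$
Hence
$$\|\tilde f-f\|^2=d^2(f,S_m)-\theta^2+\eps_{\hat m}^2
\le d^2(f,S_m)+\tfrac12\pen(m)+\tfrac12\big(4\eps_{\hat m}^2-\pen(\hat m)\big).$$
In both cases \eqref{det} holds.

\medskip
\emph{Second step: the remainder.} The variable $Z_m=\eps_m\sqrt{n/D_m}$ is at most $2r_0\sqrt n$. For
$s\ge s_0$ we have $sD_m^{1/8}\ge(s+s_0D_m^{1/8})/2$. So Proposition~\ref{tail} gives
$$\E(Z_m^2-s_0^2)_+=\int_{s_0}^\infty2s\,\P(Z_m>s)\,ds\le C'\big(e^{-s_0D_m^{1/8}/12}+n^{-2}\big),$$
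where $C'$ depends only on the chain and on $r_0$. Now $K\ge K_0=4s_0^2$, and by M3 each dimension
occurs at most once. Therefore
$$\E\Delta\le\sum_{m\in\M}\frac{4D_m}n\,\E(Z_m^2-s_0^2)_+
\le\frac{4C'}n\sum_{D=1}^nD\big(e^{-s_0D^{1/8}/12}+n^{-2}\big).$$
The last sum is bounded in $n$. Taking expectations in \eqref{det} completes the proof. \qed

\subsection{Proof of Theorem \ref{joint}}

The pairs $(X_i,X_{i+1})$ form a stationary Markov chain on $\R^2$. Started from $(x,y)$, its distance
to stationarity after $k\ge1$ steps is at most $\delta_{k-1}(y)$. So it satisfies H1--H3, and its
constant $\kappa$ is at most $1+\kappa\le2\kappa$ (note that $\beta_0=1$). The models $S_m^{(2)}$ are
nested and have dimension $D_m^2$. They satisfy M2 with constant $r_0^2$, because
$|\Phi(x)\otimes\Phi(y)|\le r_0^2D_m$. Finally $\pen^{(2)}(m)=K'D_m^2/(n-1)$ with
$K'\ge K^{(2)}/2\ge576\,r_0^4\cdot2\kappa$. Theorem~\ref{main} applies with $n-1$ observations. \qed

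\subsection{Proof of Theorem \ref{quot}}

Take $n$ so large that $a_n\ge2M$, and let $E_n=\{\|\tilde f-f\|_\infty\le\chi/2\}$. Replacing a number
of absolute value greater than $2M$ by zero does not move it away from any point of $[0,M]$. So on
$E_n$, almost everywhere on the square,
$$|\tilde\pi-\pi|\le\frac{|\tilde g-\pi\tilde f|}{\tilde f}
\le\frac2\chi\big(|\tilde g-g|+M|\tilde f-f|\big).$$
Outside $E_n$ we have $|\tilde\pi-\pi|^2\le4a_n^2\le4n$. It remains to show that
$\P(E_n^c)=O(n^{-3})$.

Let $S_{m^*}$ be the largest model and $D$ its dimension. For large $n$,
$$\|\tilde f-f\|_\infty\le\|f-f_{\hat m}\|_\infty+r_0\sqrt D\,\eps_{\hat m}
\le\chi/4+r_0\sqrt D\,\eps_{m^*}.$$
Thus $E_n^c\subset\{\eps_{m^*}>s\sqrt{D/n}\}$ with $s=\chi\sqrt n/(4r_0D)$. Since $D=o(\sqrt n)$, for
large $n$ we have $s\ge s_0$ and $sD^{1/8}\ge\chi n^{1/16}/(4r_0)$. Proposition~\ref{tail} gives the
required bound. \qed

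\begin{thebibliography}{99}

\bibitem{AJ} N. Asin and J. Johannes, Adaptive non-parametric estimation in the presence of dependence,
arXiv:1602.00531.

\bibitem{BBM} A. Barron, L. Birg\'e and P. Massart, Risk bounds for model selection via penalization,
\emph{Probab. Theory Related Fields} 113 (1999), 301--413.

\bibitem{Be} H. Berbee, \emph{Random Walks with Stationary Increments and Renewal Theory},
Mathematisch Centrum, Amsterdam, 1979.

\bibitem{BM} L. Birg\'e and P. Massart, From model selection to adaptive estimation, in
\emph{Festschrift for Lucien Le Cam}, Springer, 1997, 55--87.

\bibitem{Cl} S. Cl\'emen\c{c}on, Adaptive estimation of the transition density of a regular Markov
chain, \emph{Math. Methods Statist.} 9 (2000), 323--357.

\bibitem{CM} F. Comte and F. Merlev\`ede, Adaptive estimation of the stationary density of discrete and
continuous time mixing processes, \emph{ESAIM Probab. Stat.} 6 (2002), 211--238.

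\bibitem{GLR} M. A. Gallegos-Herrada, D. Ledvinka and J. S. Rosenthal, Equivalences of geometric
ergodicity of Markov chains, arXiv:2203.04395.

\bibitem{Ja} D. Janz, Self-normalised Bennett inequalities for Hilbert-valued martingales,
arXiv:2608.15874.

\bibitem{La} C. Lacour, Nonparametric estimation of the stationary density and the transition density
of a Markov chain, \emph{Stochastic Process. Appl.} 118 (2008), 232--260; arXiv:math/0611645.

\bibitem{Er} C. Lacour, Erratum to ``Nonparametric estimation of the stationary density and the
transition density of a Markov chain'', \emph{Stochastic Process. Appl.} 122 (2012); hal-01139399.

\bibitem{Le} M. Lerasle, Adaptive density estimation of stationary $\beta$-mixing and $\tau$-mixing
processes, \emph{Math. Methods Statist.} 18 (2009), 59--83.

\bibitem{MMKP} E. Mirzaei, A. Maurer, V. R. Kostic and M. Pontil, An empirical Bernstein inequality for
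dependent data in Hilbert spaces and applications, arXiv:2507.07826.

\bibitem{NT} E. Nummelin and P. Tuominen, Geometric ergodicity of Harris recurrent Markov chains with
applications to renewal theory, \emph{Stochastic Process. Appl.} 12 (1982), 187--202.

\bibitem{Pi} I. Pinelis, Optimum bounds for the distributions of martingales in Banach spaces,
\emph{Ann. Probab.} 22 (1994), 1679--1706.

\bibitem{RS} A. Rakhlin and K. Sridharan, On equivalence of martingale tail bounds and deterministic
regret inequalities, arXiv:1510.03925.

\bibitem{Ta} M. Talagrand, New concentration inequalities in product spaces, \emph{Invent. Math.} 126
(1996), 505--563.

\bibitem{Vi} G. Viennet, Inequalities for absolutely regular sequences: application to density
estimation, \emph{Probab. Theory Related Fields} 107 (1997), 467--492.

\bibitem{VR} V. A. Volkonskii and Yu. A. Rozanov, Some limit theorems for random functions I,
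\emph{Theory Probab. Appl.} 4 (1959), 178--197.

\bibitem{Yu} B. Yu, Rates of convergence for empirical processes of stationary mixing sequences,
\emph{Ann. Probab.} 22 (1994), 94--116.

\end{thebibliography}

\end{document}
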